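# NONHOMOGENEOUS PARKING FUNCTIONS: ONE BIJECTION FOR TYPES A AND B

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong and Eu expanded two nonhomogeneous symmetric functions in the complete homogeneous basis and showed that the coefficients count $k$-divisible noncrossing partitions of types $A$ and $B$. We derive both theorems from one short lemma, which reads a centrally symmetric noncrossing partition off a word. The type $A$ theorem is the part of the type $B$ theorem in which the vertex $1$ lies in the antipodal block. The proof uses no trees, no cycle lemma and no earlier enumeration of noncrossing partitions.

## 1. Introduction

Let $\nu\subseteq\mu$ be integer partitions, drawn as Young diagrams with the longest row on top. A *partial horizontal strip* in the skew shape $\mu/\nu$ is a set of boxes in distinct columns whose heights weakly increase from left to right. It is an *r-strip* if it cannot be enlarged to another partial horizontal strip by adding the right-hand neighbor of one of its boxes. The lengths of its maximal runs of adjacent boxes form a partition, its *type*. Armstrong and Eu [1] study the symmetric function

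$$f_{\mu/\nu}=\sum_{\sigma}h_{\operatorname{type}(\sigma)},$$

where $\sigma$ ranges over the r-strips in $\mu/\nu$ and $h_\lambda$ is the complete homogeneous symmetric function. For instance, the $2\times2$ square has six r-strips, and $f_{(2,2)}=2h_{(2)}+h_{(1,1)}+2h_{(1)}+h_\emptyset$.

Fix positive integers $k$ and $n$. We consider the *stretched staircase* $(n^{kn})/((n-1)^k,\ldots,2^k,1^k)$ and the rectangle $(n^{kn})$.

A partition of the vertices of a polygon is *noncrossing* if there are no four vertices $a,b,c,d$ in cyclic order with $a,c$ in one block and $b,d$ in another. It is *$k$-divisible* if $k$ divides the size of every block. Write $\mathcal{NC}_n^{A,(k)}$ for the set of $k$-divisible noncrossing partitions of $[kn]=\{1,\ldots,kn\}$. The *reduced type* of such a partition lists the numbers $|B|/k$ for the blocks $B$ not containing $1$.

For an integer partition $\lambda$, we write $|\lambda|$ for its size, $\ell(\lambda)$ for its number of parts, and $m_\lambda$ for the product of the factorials of the multiplicities of its parts.

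**Theorem 1.1** (Armstrong–Eu [1]). *For the stretched staircase,*

$$f_{(n^{kn})/((n-1)^k,\ldots,2^k,1^k)}=\sum_{|\lambda|\le n}\frac{n+1-|\lambda|}{n+1}\cdot\frac{(k(n+1))!}{m_\lambda\,(k(n+1)-\ell(\lambda))!}\;h_\lambda, \tag{1}$$

*and the coefficient of $h_\lambda$ counts the elements of $\mathcal{NC}_{n+1}^{A,(k)}$ of reduced type $\lambda$.*

The arXiv version of [1] omits the factorial sign in the denominator. This is a misprint, as the case $k=1$, $n=2$, $\lambda=\emptyset$ shows.

Now label a $2N$-gon clockwise by $1,\ldots,N,-1,\ldots,-N$. Following Reiner [10], let $\mathcal{NC}_N^B$ be the set of its noncrossing partitions in which $-B$ is a block whenever $B$ is. A block with $B=-B$ is *antipodal*. There is at most one, since any two diameters cross. We call the other blocks *ordinary*. Write $\mathcal{NC}_n^{B,(k)}$ for the set of $k$-divisible elements of $\mathcal{NC}_{kn}^B$. The *type* of such an element has one part $|B|/k$ for each pair $\{B,-B\}$ of ordinary blocks.

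**Theorem 1.2** (Armstrong–Eu [1]). *For the rectangle,*

$$f_{(n^{kn})}=\sum_{|\lambda|\le n}\frac{(kn)!}{m_\lambda\,(kn-\ell(\lambda))!}\;h_\lambda, \tag{2}$$

*and the coefficient of $h_\lambda$ counts the elements of $\mathcal{NC}_n^{B,(k)}$ of type $\lambda$.*

The purpose of this note is to prove the two theorems with a single bijection. The second factor in (1) is the coefficient in (2), with $n+1$ in place of $n$. The first factor will turn out to be the probability that the vertex $1$ lies in the antipodal block.

Section 2 reviews earlier proofs and rewrites r-strips as words. Section 3 treats type $B$, and Section 4 deduces type $A$ from it.

## 2. Some Background

**2.1. Earlier proofs.** For $k=1$, the top-degree part of (1) is Stanley's expansion of the parking function symmetric function [12, Proposition 2.4]. In the general case, Armstrong and Eu construct two bijections from lattice paths to partitions. The first labels an auxiliary tree in preorder. The second cuts a path into positive and negative pieces and applies the first to each piece. They then obtain the coefficients by quoting formulas of Kreweras [8, Theorem 4] and Athanasiadis [2, Theorem 2.3].

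The shortest proof that we can assemble from the literature still has three separate components:

1. the encoding of type $A$ partitions by Łukasiewicz words (see, for example, Rhoades [11, Section 2]);
2. the cycle lemma [4, 9], to count those words;
3. Athanasiadis's encoding of type $B$ partitions [2].

We keep only the third, and we invert it by an explicit rule (Lemma 3.2). The same rule shows which partitions come from the staircase, so the first two components become unnecessary.

Our contribution is this reduction, and its ingredients have precedents. The code of Section 3 is that of [2] up to a reflection, and deleting a block of consecutive vertices, as in Lemma 3.3, is the standard way to show that such a code is onto. Lemma 3.2 is a cyclic form of the first-passage rule for Łukasiewicz paths (see [7, Section 4.1]). Lemma 4.2 is an easy case of a known correspondence between types $A$ and $B$ (see [3] and [6, Theorem 3.1]). The final average over rotations follows Pollak's circle argument [5] and the double count in [1, Lemma 3.3]. None of these results is assumed below.

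**2.2. Strips as words.** Let $W_N$ be the set of words $w=(w_1,\ldots,w_N)$ of nonnegative integers with sum at most $N$. Call $w$ a *ballot word* if

$$w_1+\cdots+w_r<r\qquad\text{for } 1\le r\le N.$$

When $k|\lambda|\le N$, let $W_N(\lambda)\subseteq W_N$ be the set of rearrangements of $(k\lambda_1,\ldots,k\lambda_{\ell(\lambda)},0,\ldots,0)$. Its size is the multinomial coefficient

$$|W_N(\lambda)|=\frac{N!}{m_\lambda\,(N-\ell(\lambda))!}. \tag{3}$$

Both of our shapes have $n$ columns, so only types with $|\lambda|\le n$ occur.

**Lemma 2.1.** *Let $|\lambda|\le n$. The r-strips of type $\lambda$ in the rectangle are in bijection with $W_{kn}(\lambda)$. Those in the stretched staircase are in bijection with the ballot words in $W_{k(n+1)}(\lambda)$.*

*Proof.* Put $k$ empty rows on top of the staircase. Both shapes are right-justified, and row $r$ from the top has length $c_r=n$ in the rectangle and $c_r=\lfloor(r-1)/k\rfloor$ in the staircase.

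Every box outside the last column has a right-hand neighbor in the shape. For a box of a partial horizontal strip, this neighbor can be added exactly when its column is unoccupied. So the r-strips are the partial horizontal strips that occupy a final interval of columns, possibly empty.

Read from right to left, such a strip consists of $x_1$ boxes in row $1$, then $x_2$ boxes in row $2$, and so on. The nonzero $x_i$ form its type. Since the $c_r$ weakly increase, the boxes fit in the shape exactly when $x_1+\cdots+x_r\le c_r$ for all $r$. Now set $w_i=kx_i$. $\square$

## 3. Fuss type $B_n$

We attach a word to each $\pi\in\mathcal{NC}_N^B$, show how to recover $\pi$ from it, and check that every word occurs. The parameter $k$ enters only at the end.

Let $[i,j]$ denote the *arc* of vertices running clockwise from $i$ to $j$, endpoints included, so that $[j,j]=\{j\}$. An ordinary block $B$ does not cross $-B$. Hence a clockwise tour from a suitable vertex meets all of $B$ and then all of $-B$. The *span* of $B$ is the arc from its first vertex to its last vertex on this tour, and that last vertex is its *end* $e(B)$. The spans of $B$ and $-B$ are disjoint and opposite, so each has at most $N$ vertices.

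**Lemma 3.1.** *If $j$ lies in the span of an ordinary block $B$, then the block of $j$ is ordinary and its end lies in $[j,e(B)]$.*

*Proof.* Let $C$ be the block of $j$; we may assume $C\ne B$. Since $C$ does not cross $B$, it lies inside the span of $B$. Then $-C$ lies in the opposite span. So $C$ is ordinary, and its span, which contains $j$, is a subarc of the span of $B$. $\square$

Write the letter $w_v=|B|$ at the end $v$ of each ordinary block $B$, and write $w_v=0$ at every other vertex. Then $w_{-v}=w_v$, and the letters on the polygon sum to at most $2N$. The word $(w_1,\ldots,w_N)\in W_N$ is the *code* of $\pi$. It has one nonzero letter $|B|$ for each pair $\{B,-B\}$ of ordinary blocks.

Call an arc *full* if the sum of its letters is at least its number of vertices.

**Lemma 3.2** (Decoding Lemma). *If $j$ lies in an ordinary block $B$, then $[j,e(B)]$ is the shortest full arc starting at $j$. If $j$ lies in the antipodal block, then no arc starting at $j$ is full.*

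*Proof.* The sum of the letters on an arc is the total size of the ordinary blocks that end in it. If $j$ lies in an ordinary block $B$, then by Lemma 3.1 every vertex of $[j,e(B)]$ belongs to an ordinary block ending in $[j,e(B)]$. So this arc is full.

Now let $A=[j,t]$ be an arc in which the block of $j$ does not end. This covers the shorter arcs in the first case and all arcs in the second. Let $D$ be an ordinary block ending in $A$. The span of $D$ avoids $j$, since otherwise Lemma 3.1 would make the block of $j$ end in $[j,e(D)]\subseteq A$. An arc that ends in $A$ and avoids $j$ lies in $A\setminus\{j\}$. Hence the blocks ending in $A$ have total size less than $|A|$, and $A$ is not full. $\square$

**Lemma 3.3.** *The code is a bijection from $\mathcal{NC}_N^B$ to $W_N$.*

*Proof.* By Lemma 3.2, the code determines which vertices lie in the antipodal block and where the block of every other vertex ends. So the map is injective.

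For surjectivity we use induction on $N$, the case $N=0$ being trivial. The zero word is the code of the one-block partition. Given a nonzero $w\in W_N$, write it on the polygon with $w_{-v}=w_v$, and cut the polygon just after each nonzero letter. The pieces have $2N$ vertices in all, and their last letters sum to at most $2N$. So some piece has last letter $a$ and at least $a$ vertices. Let $I$ consist of its last $a$ vertices. The arc $-I$ lies in a different piece.

Deleting $I$ and $-I$ leaves $2(N-a)$ vertices, carrying symmetric letters with sum at most $2(N-a)$. By induction, after renumbering, these letters are the code of a type $B$ noncrossing partition. Put $I$ and $-I$ back as two new blocks. Being arcs, they cross nothing, and each is its own span. The end of any other ordinary block $B$ is unchanged, since it depends only on the cyclic order of the vertices of $B$ and $-B$. The resulting partition has code $w$. $\square$

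For example, take $N=6$ and $w=022000$. The shortest full arc starting at $1$ is $[1,2]$, and the shortest one starting at $6$ is $[6,-3]$. No full arc starts at $4$ or $5$. The partition is

$$1,2\;/\;-1,-2\;/\;6,-3\;/\;-6,3\;/\;4,5,-4,-5,$$

an element of $\mathcal{NC}_3^{B,(2)}$ of type $(1,1)$.

*Proof of Theorem 1.2.* Take $N=kn$. If $k$ divides the size of every ordinary block, then it divides the size of the antipodal block as well, because it divides $2N$. So by Lemma 3.3 the code maps the elements of $\mathcal{NC}_n^{B,(k)}$ of type $\lambda$ bijectively onto $W_{kn}(\lambda)$. Lemma 2.1 and (3) finish the proof. $\square$

## 4. Fuss type $A_{n-1}$

It remains to find the ballot words and the type $A$ partitions inside the bijection of Section 3. One condition selects both.

**Lemma 4.1.** *The code of $\pi\in\mathcal{NC}_N^B$ is a ballot word if and only if the block of $1$ is antipodal.*

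*Proof.* The ballot condition says that none of the arcs $[1,1],\ldots,[1,N]$ is full. By Lemma 3.2 this holds if the block of $1$ is antipodal. If instead $1$ lies in an ordinary block $B$, then $[1,e(B)]$ is full, and it has at most $N$ vertices because it lies in the span of $B$. $\square$

**Lemma 4.2.** *Restriction to $[N]$ is a bijection from the elements of $\mathcal{NC}_N^B$ in which the block of $1$ is antipodal to the noncrossing partitions of $[N]$. The blocks of the restriction that do not contain $1$ are the ordinary blocks, one from each pair.*

*Proof.* An ordinary block cannot cross the diameter $\{1,-1\}$, so its vertices all have the same sign. The partition is therefore recovered from its restriction by replacing the block $R$ containing $1$ with $R\cup-R$, and every other block $B$ with the two blocks $B$ and $-B$.

Applied to any noncrossing partition of $[N]$, this recipe creates no crossing. Indeed, blocks of opposite signs lie on opposite sides of the diameter, and each $B\neq R$ lies in a subinterval of $\{2,\ldots,N\}$ that misses $R$. $\square$

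For example, take $k=n=2$ and $\lambda=(1,1)$. Five of the fifteen words in $W_6(\lambda)$ are ballot words:

$$002020,\quad 002002,\quad 000220,\quad 000202,\quad 000022.$$

Decoding and restricting gives, in the same order,

$$16/23/45,\quad 14/23/56,\quad 16/25/34,\quad 12/34/56,\quad 12/36/45.$$

*Proof of Theorem 1.1.* Take $N=k(n+1)$ and $|\lambda|\le n$. Let $P$ be the set of elements of $\mathcal{NC}_{n+1}^{B,(k)}$ of type $\lambda$. As in the proof of Theorem 1.2, the code maps $P$ bijectively onto $W_N(\lambda)$. Let $P_v\subseteq P$ consist of the partitions in which the block of the vertex $v$ is antipodal.

By Lemmas 2.1 and 4.1, $|P_1|$ is the number of r-strips of type $\lambda$ in the stretched staircase. By Lemma 4.2, and because $k$ divides $N$, it is also the number of elements of $\mathcal{NC}_{n+1}^{A,(k)}$ of reduced type $\lambda$.

Rotating the polygon permutes $P$, so the $2N$ sets $P_v$ all have the same size. Each element of $P$ belongs to exactly $2N-2k|\lambda|$ of them. Therefore

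$$|P_1|=\frac{2N-2k|\lambda|}{2N}\,|P|=\frac{n+1-|\lambda|}{n+1}\,|W_N(\lambda)|,$$

and (3) gives (1). $\square$

## 5. Concluding remarks

The enumerative results used in the earlier proofs follow from this one. Theorem 1.2 with $k=1$ is Athanasiadis's formula. In Theorem 1.1 with $k=1$ and $|\lambda|=n$, the block of $1$ is a singleton, and deleting it gives Kreweras's count $n!/\bigl(m_\lambda(n+1-\ell(\lambda))!\bigr)$.

The cycle lemma also follows, because the code commutes with rotation. By Lemma 4.1, the cyclic shift of $w\in W_N$ that starts at position $j$ is a ballot word exactly when $j$ lies in the antipodal block of the partition with code $w$. There are $N-(w_1+\cdots+w_N)$ such positions in $[N]$.

## References

[1] D. Armstrong and S.-P. Eu, *Nonhomogeneous parking functions and noncrossing partitions*, Electron. J. Combin. 15 (2008); arXiv:0812.0733.

[2] C. A. Athanasiadis, *On noncrossing and nonnesting partitions for classical reflection groups*, Electron. J. Combin. 5 (1998), R42.

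[3] P. Biane, F. Goodman and A. Nica, *Non-crossing cumulants of type B*, Trans. Amer. Math. Soc. 355 (2003), 2263–2303.

[4] A. Dvoretzky and T. Motzkin, *A problem of arrangements*, Duke Math. J. 14 (1947), 305–313.

[5] D. Foata and J. Riordan, *Mappings of acyclic and parking functions*, Aequationes Math. 10 (1974), 10–22.

[6] J. S. Kim, *Chain enumeration of $k$-divisible noncrossing partitions of classical types*, arXiv:0908.2641.

[7] I. Kortchemski and C. Marzouk, *Simply generated non-crossing partitions*, Combin. Probab. Comput. 26 (2017); arXiv:1503.09174.

[8] G. Kreweras, *Sur les partitions non croisées d'un cycle*, Discrete Math. 1 (1972), 333–350.

[9] G. N. Raney, *Functional composition patterns and power series reversion*, Trans. Amer. Math. Soc. 94 (1960), 441–451.

[10] V. Reiner, *Non-crossing partitions for classical reflection groups*, Discrete Math. 177 (1997), 195–222.

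[11] B. Rhoades, *Enumeration of connected Catalan objects by type*, arXiv:1005.2553.

[12] R. P. Stanley, *Parking functions and noncrossing partitions*, Electron. J. Combin. 4 (1997), no. 2.
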